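\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Restriction bounds without propagators]
{$L^{2}$-restriction bounds for quantum integrable eigenfunctions without propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toth proved that the joint eigenfunctions of a quantum completely integrable system on a surface have mass $\cO(|\log\hbar|)$ on any curve satisfying a Morse condition. We give a short proof that uses no Fourier integral operators, spectral sums or stationary phase expansions. Where one of the two Hamilton flows crosses the curve, an energy identity gives the bound $\cO(1)$. Where neither does, the Morse condition forces the moment map to be regular, and the eigenfunction is given by a one-dimensional integral that can be estimated directly.
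\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian surface, and let $\phi$ be an $L^2$-normalized solution of $-\Delta\phi=\mu^2\phi$. Burq, G\'erard and Tzvetkov \cite{BGT} showed that $\int_\gamma|\phi|^2ds=\cO(\mu^{1/2})$ on any smooth arc $\gamma$, and that the exponent drops to $1/3$ if the geodesic curvature of $\gamma$ does not vanish. Toth \cite{T} found that for joint eigenfunctions of a quantum completely integrable (QCI) system, the bound on a generic curve is only logarithmic.

His proof starts from a smoothed sum over the joint spectrum. It expresses this sum through Fourier integral parametrices for two propagators, applies stationary phase four times, and then extracts a single eigenfunction from the sum. Joint propagators are also the basis of the later pointwise bounds of Galkowski and Toth \cite{GT}. We know of no other proof of the restriction theorem.

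The proof given here works with one eigenfunction throughout. It needs only the elementary pseudodifferential calculus, and it has three steps.

1) At a covector where one of the Hamilton flows crosses $\gamma$, an energy identity gives the bound $\cO(1)$. The joint level set may be singular there.

2) At every other covector, the Morse condition forces the joint level set to be smooth (Lemma \ref{geometry}). This observation is what makes the propagators unnecessary.

3) Near such a covector, a Fourier transform in the variable normal to $\gamma$ turns the eigenfunction into $e^{iS/\hbar}$ times a function with bounded derivatives. Integration by parts finishes the proof.

\medskip
The tools are not new. The energy estimate is standard for quasimodes \cite{KTZ,Ta}, and Wu and Xiao \cite{WX} recently used it to prove lower restriction bounds in the QCI case. Joint eigenfunctions are known to be Lagrangian states near regular level sets (see \cite{TZ}). We obtain their local form by the H\"ormander--Melrose method of iterated regularity, as in \cite{A,GW}. The squaring argument in \S\ref{glancing} is a textbook device \cite[Chapter 8]{SS}. Finally, the logarithm comes from the integral $\int_\hbar^1ds/s$, just as it does in \cite{T}. We prove what we need of each of these.

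We now recall the setting of \cite{T}. Let $P_1(\hbar),P_2(\hbar)$ be commuting, self-adjoint, classical $\hbar$-pseudodifferential operators on $M$, with $P_1^2+P_2^2$ elliptic of positive order. Their principal symbols are real and satisfy $\{p_1,p_2\}=0$. Write $\cP=(p_1,p_2)$ for the moment map and $\pi:T^*M\to M$ for the projection. Given an energy $E_1$ and a smooth regular curve $\gamma$, parametrized by a compact interval, put
$$C_\gamma=p_1^{-1}(E_1)\cap\pi^{-1}(\gamma),\qquad \Psi=p_2|_{C_\gamma}.$$

\begin{definition}[Toth]
The curve $\gamma$ is \emph{generic} if $\partial_\xi p_1\neq0$ on $p_1^{-1}(E_1)$ and every critical point of $\Psi$ on the surface $C_\gamma$ is nondegenerate.
\end{definition}

\begin{theo}\label{main}
Let $\gamma$ be generic and let $R>0$. There are $C,\delta>0$ such that, whenever $0<\hbar<\delta$ and
$$P_j(\hbar)\phi=\lambda_j\phi\quad(j=1,2),\qquad \|\phi\|_{L^2(M)}=1,\qquad |\lambda_1-E_1|<\delta,\qquad|\lambda_2|\le R,$$
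we have
$$\int_\gamma|\phi|^2\,ds\le C\,|\log\hbar|.$$
\end{theo}

This is Theorem 1 of \cite{T}, with the hypothesis $\lambda_1=E_1+\cO(\hbar)$ relaxed to a fixed window. For the Laplacian it gives Theorem 2 of \cite{T}:

\begin{theo}\label{laplace}
Let $Q$ be a self-adjoint classical pseudodifferential operator that commutes with $\Delta$ and whose principal symbol is Morse on $S^*_\gamma M$. Then the normalized joint eigenfunctions of $\Delta$ and $Q$ with $-\Delta\phi=\mu^2\phi$ satisfy $\int_\gamma|\phi|^2ds=\cO(\log\mu)$ as $\mu\to\infty$.
\end{theo}

\begin{remark}\label{constants}
The bound in \cite{T} is uniform over the energies in $p_2(p_1^{-1}(E_1))$, and the proof there treats the energy surface $p_1^{-1}(E_1)$ as compact. These energies then form a bounded set, so Theorem \ref{main} covers all of them, singular values included. If $P_1$ is elliptic, $\lambda_2$ is bounded automatically. Section \ref{sphere} shows that on a noncompact energy surface the bound on $\lambda_2$ cannot be dropped. It also shows that the constants must depend on $\gamma$ itself, and not only on its length.
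\end{remark}

\section{Restriction bounds along generic curves}

\subsection{Microlocalization along $C_\gamma$.}
If Theorem \ref{main} failed, there would be a sequence of joint eigenfunctions with $\hbar\to0$, $\lambda_1\to E_1$ and $|\lambda_2|\le R$, along which $|\log\hbar|^{-1}\int_\gamma|\phi|^2ds\to\infty$. Passing to a subsequence, we could assume that
$$\lambda=(\lambda_1,\lambda_2)\longrightarrow E=(E_1,E_2)$$
for some $E_2$. So it is enough to prove the bound $\cO(|\log\hbar|)$ along a sequence with $\hbar\to0$ and $\lambda\to E$. We fix such a sequence.

After cutting $\gamma$ into finitely many pieces, we may assume that it lies in a chart with coordinates $(t,y)$, where $\gamma\subset\{y=0\}$ and $t$ is arc length on $\gamma$. The dual variables are $(\tau,\eta)$. Fix a cutoff $\chi$, supported in the chart and equal to $1$ on an open set $U\supset\gamma$. Let $a^w$ denote the semiclassical Weyl quantization on $\R^2$, and for $a\in C_0^\infty(T^*U)$ put
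$$\phi_a=a^w(\chi\phi)\in{\mathcal S}(\R^2).$$
Symbols may depend on $\hbar$, provided their derivatives are bounded uniformly in $\hbar$. Compact supports are always contained in a fixed compact set.

We use two standard facts (see \cite[Chapters 4 and 14]{Z} and \cite[Appendix E]{DZ}).

\smallskip
\emph{Composition.} If $a$ is compactly supported, then $a^w$ is uniformly bounded on $L^2$. Its product, in either order, with a pseudodifferential operator of principal symbol $g$ equals $(ag)^w+\hbar b^w$, with $\supp b\subset\supp a$, up to an error that is $\cO(\hbar^\infty)$ from $L^2$ to ${\mathcal S}$. If the full symbol of the other factor vanishes near $\supp a$, only the error is present.

\smallskip
\emph{Ellipticity.} The operator $\sum_j(P_j-\lambda_j)^2$ annihilates $\phi$, and for small $\hbar$ it is elliptic outside any given neighbourhood of the compact set $\cP^{-1}(E)$. By the elliptic parametrix, $\phi=\phi_a+\cO(\hbar^\infty)$ uniformly on $\gamma$ whenever $a=1$ near
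$$\Gamma=\cP^{-1}(E)\cap\pi^{-1}(\gamma)\subset C_\gamma .$$

\smallskip
Since $\Gamma$ is compact, a partition of unity reduces the theorem to the following local statement: \emph{each $z_0\in\Gamma$ has a neighbourhood $V\subset T^*U$ such that}
\begin{equation}\label{local}
\int_\R|\phi_a(t,0)|^2\,dt=\cO(|\log\hbar|)\qquad\text{for all }a\in C_0^\infty(V).
\end{equation}

The eigenvalue equations will enter through one lemma. Call a symbol $g$ on $T^*\R^2$ \emph{null on $V$} if
$$g=c_1(p_1-\lambda_1)+c_2(p_2-\lambda_2)\quad\text{on }V$$
for some symbols $c_1,c_2$. By Taylor's formula, this holds if $g(z)=F(z,\cP(z))-F(z,\lambda)$ on $V$, where $F$ is smooth and its second argument ranges over a convex set. Each $g$ used below is a linear function plus a bounded symbol.

\begin{lem}\label{null}
If $a\in C_0^\infty(V)$ and $g_1,\dots,g_k$ are null on $V$, then
$$\|g_1^w\cdots g_k^w\phi_a\|_{L^2(\R^2)}=\cO(\hbar^k).$$
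\end{lem}

\begin{proof}
If $g$ is null on $V$, the composition formula gives
\begin{align*}
g^w\phi_a&=\phi_{ag}+\hbar\phi_{b'}+\cO_{\mathcal S}(\hbar^\infty),\\
0=\sum_j(ac_j)^w\chi(P_j-\lambda_j)\phi&=\phi_{ag}+\hbar\phi_{b''}+\cO_{\mathcal S}(\hbar^\infty).
\end{align*}
Subtracting, $g^w\phi_a=\hbar\phi_b+\cO_{\mathcal S}(\hbar^\infty)$ with $\supp b\subset\supp a$. Apply this $k$ times.
\end{proof}

Call $z_0\in\Gamma$ \emph{glancing} if $\partial_\eta p_1(z_0)=\partial_\eta p_2(z_0)=0$, and \emph{transversal} otherwise. Since $H_{p_j}y=\partial_\eta p_j$, a point is transversal exactly when one of the two flows crosses $\gamma$ there.

\subsection{Analysis of the transversal terms.}\label{transversal}
Suppose that $\partial_\eta p_j(z_0)\ne0$. By the inverse function theorem, $\eta=\Theta(t,y,\tau,p_j)$ on a neighbourhood $V$ of $z_0$, for some real $\Theta\in C_0^\infty(\R^4)$. Thus $g=\eta-\Theta(t,y,\tau,\lambda_j)$ is null on $V$. Its quantization is $g^w=\hbar D_y-A(y)$, where $A(y)$ is a symmetric operator on $L^2(\R_t)$ for each $y$. For $f=\phi_a$ we therefore have
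$$\frac{d}{dy}\|f(\cdot,y)\|^2_{L^2(\R_t)}=\frac2\hbar\operatorname{Re}\big\langle i\,(g^wf)(\cdot,y),f(\cdot,y)\big\rangle_{L^2(\R_t)}.$$
Integrating over $y>0$ and using Lemma \ref{null},
$$\int_\R|f(t,0)|^2dt\le\frac2\hbar\,\|g^wf\|_{L^2}\|f\|_{L^2}=\cO(1).$$
This proves (\ref{local}) at transversal points.

\subsection{The moment map at a glancing point.}

\begin{lem}\label{geometry}
Near a glancing point $z_0$, the functions $(t,\eta,p_1,p_2)$ are coordinates on $T^*M$. If we write $y=Y(t,\eta,p_1,p_2)$, then the Hessian $Y''$ of $Y$ in the variables $(t,\eta)$ is invertible at $z_0$.
\end{lem}

\begin{proof}
Since $\partial_\xi p_1\ne0$, we have $\partial_\tau p_1(z_0)\ne0$. Choose the constant $c$ so that $q=p_2-cp_1$ has $\partial_\tau q(z_0)=0$. As $\partial_\eta p_1$ and $\partial_\eta q$ also vanish at $z_0$, the identity $\{p_1,q\}=0$ reads $\partial_\tau p_1\,\partial_tq=0$ there. Hence
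\begin{equation}\label{kappa}
dq=\kappa\,dy\quad\text{at }z_0
\end{equation}
for some $\kappa\in\R$. On $C_\gamma$ we have $y=0$ and $q=\Psi-cE_1$. So $z_0$ is a critical point of $\Psi$, and it is nondegenerate by hypothesis.

We claim that $\kappa\neq0$. Otherwise $dq(z_0)=0$, and the Hessian of $\Psi$ is the restriction of $d^2q(z_0)$ to $T_{z_0}C_\gamma$. Differentiating $H_{p_1}q=0$ at $z_0$ shows that $H_{p_1}(z_0)$ is in the kernel of $d^2q(z_0)$. This vector is nonzero, and it is tangent to $C_\gamma$ because it annihilates $p_1$ and $y$. That contradicts nondegeneracy.

It follows that $\det\partial(p_1,p_2)/\partial(\tau,y)=\kappa\,\partial_\tau p_1\ne0$ at $z_0$, which is the first assertion. By (\ref{kappa}), $\partial Y/\partial p_2=1/\kappa$ at $z_0$. Since $\partial_\tau p_1\neq0$, we may use $(t,\eta)$ as coordinates on $C_\gamma$, and then
$$Y(t,\eta,E_1,\Psi(t,\eta))=0.$$
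Differentiating twice at $z_0$, where $d\Psi=0$, gives $Y''=-\kappa^{-1}\Psi''$.
\end{proof}

\subsection{Analysis of the glancing terms.}\label{glancing}
Let $z_0$ be glancing, and write $\tau=T(t,\eta,\cP)$ and $y=Y(t,\eta,\cP)$ near $z_0$. Put $H=Y''(z_0)$, and choose $\sigma>0$ with $|Hv|\ge2\sigma|v|$ for all $v\in\R^2$. Take a disc $B$ in the $(t,\eta)$-plane and a disc $D$ in the energy plane, both centred at the coordinates of $z_0$. We take them so small that these coordinates are valid near $\overline B\times\overline D$ and
\begin{equation}\label{close}
\|Y''-H\|\le\sigma\quad\text{on }B\times D.
\end{equation}
Let $V$ be the neighbourhood of $z_0$ corresponding to $B\times D$. For small $\hbar$ we have $\lambda\in D$.

Because $\{p_1,p_2\}=0$, the level set $\cP=\lambda$ is Lagrangian in this coordinate patch, so the form $\tau\,dt-y\,d\eta$ is closed on it. Hence there is a real function $S(t,\eta)$ with
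$$\partial_tS=T(t,\eta,\lambda),\qquad\partial_\eta S=-Y(t,\eta,\lambda)\qquad\text{on }B.$$
We normalize $S$ to vanish at the centre of $B$ and cut it off outside $\overline B$. It is then bounded in $C_0^\infty(\R^2)$, uniformly in $\lambda$. The symbols
$$g_1=\tau-\partial_tS(t,\eta),\qquad g_2=-y-\partial_\eta S(t,\eta)$$
are null on $V$.

Let $a\in C_0^\infty(V)$ and $f=\phi_a$, and define $u$ by
$$e^{iS(t,\eta)/\hbar}\,u(t,\eta)=(2\pi\hbar)^{-1/2}\int e^{-iy\eta/\hbar}f(t,y)\,dy .$$
The map $f\mapsto u$ is unitary, and it carries $g_1^w$ to $\hbar D_t$ and $g_2^w$ to $\hbar D_\eta$. So Lemma \ref{null} says that every derivative of $u$ is $\cO(1)$ in $L^2(\R^2)$. By Sobolev embedding, every derivative of $u$ is uniformly bounded.

Choose $\psi\in C_0^\infty(B)$ equal to $1$ near the $(t,\eta)$-projection of $\supp a$. Then $f=\psi(t,\hbar D_y)f+\cO_{\mathcal S}(\hbar^\infty)$, and Fourier inversion gives
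\begin{equation}\label{wkb}
f(t,0)=(2\pi\hbar)^{-1/2}\int e^{iS(t,\eta)/\hbar}\,(\psi u)(t,\eta)\,d\eta+\cO_{\mathcal S}(\hbar^\infty).
\end{equation}
Write $\zeta=(t,\eta)$. Expanding the square, we find that the squared $L^2(\R_t)$-norm of the main term in (\ref{wkb}) equals
\begin{equation}\label{square}
\frac1{2\pi\hbar}\int_{|s|\le\operatorname{diam}B}J(s)\,ds,\qquad J(s)=\int e^{-isG_s(\zeta)/\hbar}\,W_s(\zeta)\,d\zeta,
\end{equation}
where
$$G_s(t,\eta)=\int_0^1Y(t,\eta+rs,\lambda)\,dr,\qquad W_s(t,\eta)=(\psi u)(t,\eta+s)\,\overline{(\psi u)(t,\eta)}.$$
The amplitude $W_s$ is compactly supported in the convex set $B_s=B\cap(B-(0,s))$. On $B_s$, all derivatives of $G_s$ and $W_s$ are bounded uniformly in $s$ and $\hbar$.

It remains to show that
\begin{equation}\label{decay}
|J(s)|\le C\min(1,\hbar/|s|).
\end{equation}
Averaging (\ref{close}) gives $\|G_s''-H\|\le\sigma$ on $B_s$. By convexity,
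$$|\nabla G_s(\zeta+v)-\nabla G_s(\zeta)|\ge|Hv|-\sigma|v|\ge\sigma|v|\qquad\text{for }\zeta,\zeta+v\in B_s.$$
So for $v\neq0$ the function $\Phi(\zeta)=|v|^{-1}\big(G_s(\zeta+v)-G_s(\zeta)\big)$ has $|\nabla\Phi|\ge\sigma$, and its derivatives are uniformly bounded. Three integrations by parts in $\zeta$ now give
\begin{align*}
|J(s)|^2&=\int\!\!\int e^{-is|v|\Phi(\zeta)/\hbar}\,W_s(\zeta+v)\overline{W_s(\zeta)}\,d\zeta\,dv\\
&\le C\int_{\R^2}\Big(1+\frac{|s||v|}{\hbar}\Big)^{-3}dv=C'\,\frac{\hbar^2}{s^2}.
\end{align*}
Together with the trivial bound $|J(s)|\le C$, this proves (\ref{decay}). Inserting (\ref{decay}) into (\ref{square}), we get
$$\int_\R|f(t,0)|^2dt\le C+C\int_\hbar^{\operatorname{diam}B}\frac{ds}{s}=\cO(|\log\hbar|).$$
Thus (\ref{local}) holds at glancing points too, and Theorem \ref{main} is proved. \qed

\begin{remark}
The Morse condition was used only at glancing points. If $C_\gamma$ has no point at which both flows are tangent to $\pi^{-1}(\gamma)$, then \S\ref{transversal} alone gives $\int_\gamma|\phi|^2ds=\cO(1)$, with no assumption on $\Psi$.
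\end{remark}

\subsection{Proof of Theorem \ref{laplace}.}
Let $m$ be the order of $Q$, and let $\beta\in C_0^\infty((0,\infty))$ be real and equal to $1$ near $1$. Apply Theorem \ref{main} with
$$\hbar=\mu^{-1},\qquad P_1=-\hbar^2\Delta,\qquad P_2=\hbar^mQ\,\beta(-\hbar^2\Delta),\qquad E_1=1.$$
The principal symbol of $P_2$ agrees with that of $Q$ on $S^*M$, so $\gamma$ is generic. Moreover, $\lambda_2$ is bounded because $P_2$ is uniformly bounded on $L^2$. \qed

\section{The example of the round sphere}\label{sphere}

Nothing in this section is needed for the proofs above. We use it to locate the glancing points in a model case and to justify Remark \ref{constants}.

\subsection{Great circles.}
On the unit sphere, with longitude $\theta$, take $P_1=-\hbar^2\Delta$, $P_2=\hbar D_\theta$ and $E_1=1$. Let $\gamma_\alpha$ be a great circle meeting the equator at an angle $\alpha\in(0,\pi/2]$. Measure arc length $t$ from an intersection point, and let $\omega$ be the angle between a unit covector and $\gamma_\alpha$. Then
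$$\Psi(t,\omega)=\cos\alpha\cos\omega-\sin\alpha\cos t\sin\omega .$$
At each critical point the Hessian determinant is $\pm\sin^2\alpha$, so $\gamma_\alpha$ is generic. The glancing points are the four saddles $\sin\omega=\cos t=0$. For $\alpha=\pi/2$ they lie over the poles. There the zonal harmonics accumulate mass of order $|\log\hbar|$ on the curve, so Theorem \ref{main} is sharp \cite[\S4.1]{T}.

All the curves $\gamma_\alpha$ have length $2\pi$. As $\alpha\to0$, the mass on $\gamma_\alpha$ of a fixed highest weight harmonic tends to its mass on the equator, which is of order $\hbar^{-1/2}$. So $C$ and $\delta$ cannot be chosen in terms of the length alone.

\subsection{A noncompact energy surface.}
Now take $P_1=\hbar D_\theta$, $P_2=-\hbar^2\Delta$ and $E_1=1$. Let $\gamma$ be a meridian arc $0\le r\le1$, where $r$ is the distance to the north pole. The function $\Psi=\xi_r^2+\sin^{-2}r$ has no critical points for $0<r\le 1$, so $\gamma$ is generic.

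Fix $\hbar=1/m$ with $m$ a positive integer. The normalized spherical harmonics $Y_\ell^m$ have $\lambda_1=1$, while $\lambda_2\to\infty$ as $\ell\to\infty$. By the Mehler--Heine formula, $\ell^{-1}|Y_\ell^m|^2$ at $r=\rho/\ell$ tends to $J_m(\rho)^2/2\pi$, where $J_m$ is the Bessel function. This limit is not integrable on $(0,\infty)$, so Fatou's lemma gives $\int_\gamma|Y_\ell^m|^2ds\to\infty$. Hence the condition $|\lambda_2|\le R$ cannot be dropped.

\end{document}
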